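\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\I}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hh}{\widehat{h}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newenvironment{proofOF}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\title{Large time asymptotics of PushASEP\\ beyond space-like paths:\\ the directed landscape for inhomogeneous rates}
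\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \sloppy

\begin{abstract}
We study the PushASEP of Borodin and Ferrari with arbitrary particle-dependent speeds and time-dependent rates. We give explicit space-time coordinates in which the system converges to the directed landscape, uniformly on compact sets. The only hypothesis is that the rescaled space-time fills the plane, which amounts to a Lindeberg condition on the slowest particles.

We deduce convergence to the KPZ fixed point, jointly in space and time, for initial data of up to quadratic growth. For constant rates and flat initial data of any density, this gives the limit of the joint law at arbitrary space-time points, including time-like ones. The Airy$_1$ theorem on space-like paths is a special case.
\end{abstract}

\section{Introduction}
PushASEP is an exclusion process on $\Z$ with two kinds of moves. A jump to the right is suppressed if the target site is occupied. A jump to the left always takes place and displaces the particles standing in the way. The $k$th particle attempts these moves at rates $v_k\dot a(t)$ and $\dot b(t)/v_k$ respectively. The case $b=0$ is TASEP with particle-dependent speeds.

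Borodin and Ferrari~\cite{BF08} introduced the model and computed its transition probability for all $v_k$, $a$ and $b$. Their limit theorem concerns constant rates and particles started from $2\Z$. It says that the fluctuations along a space-like path, on which time does not increase with the label, converge to the Airy$_1$ process. They raised the joint law at time-like points as an open problem.

In this paper we find the scaling limit of their full model. The speeds $v_k$ need no regularity, the proportion of pushing to blocking may vary arbitrarily in time, and all parameters may depend on the scale $T$. In particular the density may tend to $0$ or to $1$. The results are the following.\\[0.5em]
1. Each stationary state, indexed by a number $\mu$ below all the speeds, defines explicit coordinates on space-time. Whenever these coordinates fill the plane as $T\to\infty$, PushASEP converges to the directed landscape (Theorem~\ref{ThmDL}). The hypothesis says that $1-\mu/v_k\gg T^{-1/3}$ for the particles in view. One particle with $1-\mu/v_k$ of order $T^{-1/3}$ makes the conclusion false.\\[0.5em]
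2. From general initial data, the particle positions converge to the KPZ fixed point, uniformly on compact sets of space-time. Quadratic growth is allowed, up to the time at which the limit can blow up (Theorem~\ref{ThmFP}).\\[0.5em]
3. For constant rates and flat initial data of any density, the limit is the flat KPZ fixed point around each characteristic, and distant characteristics are independent (Corollary~\ref{CorFlat}). This answers the time-like question in the scaling limit.\\[-0.5em]

The proof has an algebraic, an analytic and a probabilistic part. We first turn the transition probability of~\cite{BF08} into a Fredholm determinant that treats the initial and the final data symmetrically. We then construct two integration contours that are steep descent contours for all admissible parameters at once. They exist because the differential of the action is a positive combination of two fixed differentials, up to a term that vanishes on characteristics. This gives the transition probabilities of the KPZ fixed point, and a theorem of Dauvergne and Zhang~\cite{DZ24} then identifies the finite dimensional limit. Uniform convergence comes from a comparison with stationary systems. That comparison needs no estimates on small scales, which is why no regularity of the rates enters.

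\vspace{0.5em}
\emph{Previous results.} The KPZ fixed point was constructed as the limit of TASEP in~\cite{MQR21}, and the directed landscape in~\cite{DOV22}. Convergence to the landscape is known for the classical homogeneous last passage models~\cite{DV21}, which correspond here to constant rates with $a=0$ or $b=0$, and for ASEP and the stochastic six-vertex model~\cite{ACH24a,ACH24b}. Multi-time distributions of the limit are computed in~\cite{JR21,Liu22,LL25}, and two-time distributions for an inhomogeneous growth model in~\cite{JR22}. Slow decorrelation~\cite{Fer08,CFP12} transports fixed time results across time differences $o(T)$.

For PushASEP with general one-sided initial data, a Fredholm determinant formula is proved in~\cite{NQR20a}. Formulas for other variants of TASEP, also with inhomogeneous rates, are given in~\cite{MR23,BLSZ23,MR25}, and pointwise limits of kernels for a class of homogeneous models in~\cite{Ara23}. Dauvergne and Zhang~\cite[Section 1.2]{DZ24} expect such variants to converge to the landscape. They point out that the required convergence of determinants had not been shown, and for inhomogeneous rates not even the pointwise convergence of kernels. We know of no earlier proof of Theorems~\ref{ThmDL} and~\ref{ThmFP} when jumps occur in both directions, nor for TASEP with general speeds.

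Several of our tools are adapted from other works. The last passage form of the dynamics appears in~\cite{WW09,Fit21}, and the summation of transition determinants in~\cite{Joh10}. Encoding initial data by a hitting problem for a geometric random walk is the idea of~\cite{MQR21}; our use of it is close to~\cite{LL25}. Lemma~\ref{LemBurke} is a Burke theorem, proved by the method of~\cite{Kel79}; see~\cite{Fit21} for a related time reversal. Lemma~\ref{LemMGF} is the analogue of an identity in~\cite{Rai00,EJS20}. Comparison with stationary systems through the crossing of paths is used in~\cite{BCS06,CP15}.

\vspace{0.5em}
\emph{Outline.} Section~\ref{SectModel} contains the definitions, the theorems and the facts we quote about the limit processes. Section~\ref{SectFinite} collects identities valid at finite time. Section~\ref{SectAsympt} carries out the asymptotic analysis and proves finite dimensional convergence. Section~\ref{SectUniform} contains the uniform bounds and completes the proofs.

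\section{The model and the limit theorems}\label{SectModel}
\subsection{The dynamics}
Fix speeds $v_k>0$, $k\in\Z$, and locally integrable functions $\dot a,\dot b\geq0$ on $\R$. Let $a,b$ be their primitives vanishing at $0$. We assume that the dynamics never stops, in the sense that $a+b$ maps $\R$ onto $\R$. Particle $k$ has a right and a left Poisson clock with intensities $v_k\dot a(t)$ and $\dot b(t)/v_k$, all clocks being independent. Positions are ordered as $x_k(t)>x_{k+1}(t)$, so the \emph{heights}
\[
h_k(t)=-x_k(t)-k
\]
are nondecreasing in $k$. A right ring of particle $k$ lowers $h_k$ by one if $h_k>h_{k-1}$. A left ring raises by one all $h_l$ with $l\geq k$ and $h_l=h_k$.

A \emph{point} is a pair (label, time) in $\Z\times\R$, and $h(q)=h_n(t)$ for $q=(n,t)$. For $p=(m,s)$ we write $p\leq q$ if $m\leq n$ and $s\leq t$, and $p<q$ if both inequalities are strict. Let $B_k$ be the right-continuous walk that steps up at the left rings and down at the right rings of particle $k$. A \emph{path} from $p$ to $q\geq p$ is a sequence $s=s_{m-1}\leq s_m\leq\dots\leq s_n=t$. We identify it with the polygonal curve that runs along $\{k\}\times[s_{k-1},s_k]$ for $k=m,\dots,n$. The largest weight of a path is
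\begin{equation}
G(p;q)=\max\sum_{k=m}^n\big(B_k(s_k)-B_k(s_{k-1})\big),
\end{equation}
and $G(p;q)=-\infty$ if $p\not\leq q$. Concatenation of paths gives
\begin{equation}\label{eqTriangle}
G(o;p)+G(p;q)\leq G(o;q).
\end{equation}

Suppose that there is a rightmost particle, and give the missing ones height $-\infty$. The process $h_k-B_k$ stays above $h_{k-1}-B_k$. It changes only when particle $k$ is blocked or pushed; it then grows by one and equals $h_{k-1}-B_k$. So it is the larger of its initial value and the running maximum of $h_{k-1}-B_k$. By induction,
\begin{equation}\label{eqVar}
h_n(t)=\sup_{m\leq n}\big\{h_m(0)+G((m,0);(n,t))\big\},\qquad t\geq0.
\end{equation}
As in~\cite{BF08}, a doubly infinite system is defined as the limit of its truncations, so (\ref{eqVar}) holds for it too. Thus $G$ describes the evolution from all initial data and all starting times simultaneously.

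\subsection{Characteristic coordinates}
Let $\mu>0$ be such that $\alpha_k=\mu/v_k<1$ for all $k$. With the convention $\sum_{k=1}^n=-\sum_{k=n+1}^0$ for $n<0$, define
\begin{equation}\label{eqCoord}
\begin{aligned}
H(n,t)&=\sum_{k=1}^n\frac{\alpha_k}{1-\alpha_k}-\mu a(t)+\frac{b(t)}{\mu},\\
X(n,t)&=\sum_{k=1}^n\frac{\alpha_k}{(1-\alpha_k)^2}-\mu a(t)-\frac{b(t)}{\mu},\\
\tau(n,t)&=\sum_{k=1}^n\tau_k+\frac{b(t)}{\mu},\qquad\text{where }\tau_k=\frac{\alpha_k^2}{(1-\alpha_k)^3}.
\end{aligned}
\end{equation}
Independent geometric gaps $h_k-h_{k-1}$ with parameters $\alpha_k$ form a stationary state, whose mean height is $H$. The level lines of $X$ are its characteristics, and $\tau$ measures time along them.

Let $T\to\infty$ along a sequence. All of $v_k,a,b,\mu$ may depend on $T$. Set $\e=T^{-1/3}$ and
\begin{equation}
\begin{aligned}
\psi(p)&=(\sx(p),\st(p))=\Big(\frac{X(p)}{2T^{2/3}},\frac{\tau(p)}{T}\Big),\\
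\hG(p;q)&=\e\big(G(p;q)-H(q)+H(p)\big),\qquad \hh(q)=\e\big(h(q)-H(q)\big).
\end{aligned}
\end{equation}
Note that $\hG$ also satisfies (\ref{eqTriangle}). We use two conditions.
\begin{itemize}
\item[(D)] Every open disc in $\R^2$ meets $\psi(\Z\times\R)$ for all large $T$.
\item[(L)] $\kappa:=T^{-1/3}\sup_k(1-\alpha_k)^{-1}\to0$, and $\sum_{k>0}\alpha_k^2=\sum_{k<0}\alpha_k^2=\infty$.
\end{itemize}
The first part of (L) is a Lindeberg condition: no single particle contributes a positive fraction of $T$ to $\tau$. The second part only prevents $\tau$ from being bounded along a characteristic. For example, (L) holds for all sequences $v_k$ in a fixed compact subset of $(\mu,\infty)$. By Lemmas~\ref{LemGeom} and~\ref{LemReduction}, (L) implies (D), and (D) implies (L) after a change of the speeds of particles that are out of view.

\subsection{Scaling limits}
Let $\R^4_\uparrow=\{(\sx,\sfs;\sy,\st)\in\R^4:\sfs<\st\}$, and let $\cL$ denote the directed landscape, see Section~\ref{SectLimit}.

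\begin{thm}[Convergence to the directed landscape]\label{ThmDL}
Assume (D). The systems can be coupled with a directed landscape $\cL$ so that, for every compact $\Lambda\subset\R^4_\uparrow$,
\begin{equation}\label{eqMain}
\sup_{p,q:\ (\psi(p);\psi(q))\in\Lambda}\big|\hG(p;q)-\cL(\psi(p);\psi(q))\big|\to0\quad\text{in probability.}
\end{equation}
\end{thm}

Without (D), part of the landscape is not approximated at all. Moreover, (\ref{eqMain}) itself fails at the Lindeberg threshold, which is the scale of the transition of~\cite{BBP05}. Indeed, suppose that $T^{1/3}(1-\alpha_k)\to c\in(0,\infty)$ for some $k=k_T$, and that $\psi(p)$ stays bounded for some $p=(k-1,t_T)$. For $q=(k,t_T)$ we have $\psi(q)-\psi(p)\to(c^{-2}/2,c^{-3})$, while $\hG(p;q)$ is deterministic.

\subsubsection*{General initial conditions}
Given deterministic initial heights, define $f_T(\sx(m,0))=\hh(m,0)$ for $m\in\Z$, and $f_T=-\infty$ elsewhere on $\R$. Let $f:\R\to[-\infty,\infty)$ be upper semicontinuous and not identically $-\infty$. We write $f_T\to f$ for convergence of hypographs. This means that for each $\sx$ we have $\limsup f_T(\sx_T)\leq f(\sx)$ for all sequences $\sx_T\to\sx$, and $f_T(\sx_T)\to f(\sx)$ for at least one.

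\begin{thm}[Convergence to the KPZ fixed point]\label{ThmFP}
Assume (L) and $f_T\to f$. Assume also that
\begin{equation}\label{eqGrowth}
f_T(\sx)\leq C+\gamma\min(\sx^2,M_T|\sx|),\qquad \sx\in\R,
\end{equation}
for some constants $C,\gamma>0$ and some $M_T=o(1/\kappa)$. Let
\begin{equation}\label{eqFP}
\fh(\sy,\st)=\sup_{\sx\in\R}\{f(\sx)+\cL(\sx,0;\sy,\st)\}.
\end{equation}
Then, in the coupling of Theorem~\ref{ThmDL} and for every compact $\Lambda\subset\R\times(0,1/\gamma)$,
\begin{equation}
\sup_{q:\ \psi(q)\in\Lambda}\big|\hh(q)-\fh(\psi(q))\big|\to0\quad\text{in probability.}
\end{equation}
\end{thm}

The time $1/\gamma$ cannot be increased, since $f(\sx)=\gamma\sx^2$ gives $\fh=\infty$ afterwards. Under the usual bound $f_T(\sx)\leq C(1+|\sx|)$ every $\gamma>0$ is admissible, so all times are covered. The coupling does not depend on the initial data, hence the convergence holds jointly for several of them. For the step initial condition, $\fh(\sy,1)+\sy^2$ is the Airy$_2$ process; this limit was sketched in~\cite{BF08} for constant rates.

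\subsubsection*{Flat initial conditions}
Take $v_k=1$, $a(t)=Rt$ and $b(t)=Lt$, with $R,L\geq0$ and $R+L>0$. For a density $\rho\in(0,1)$ put
\[
\mu=1-\rho,\qquad \mathbf v=R\mu-\frac L\mu,\qquad \mathbf c=\rho^2\Big(R+\frac{L}{\mu^2}\Big),\qquad \vartheta=\frac1\rho\Big(R\mu^2+\frac L\mu\Big).
\]

\begin{cor}\label{CorFlat}
Suppose that $\sup_n|x_n(0)+n/\rho|<\infty$. For any integers $n_T$, the field
\[
(\sy,\st)\mapsto\frac{x_n(t)+n/\rho-\mathbf vt}{-T^{1/3}},\qquad t=\frac{\st T}{\vartheta},\quad n=n_T+\Big\lfloor\mathbf ct+\frac{2\rho^2}{\mu}\,\sy T^{2/3}\Big\rfloor,
\]
converges in law to the field (\ref{eqFP}) with $f=0$, locally uniformly on $\R\times(0,\infty)$. For finitely many sequences $n_T$ whose mutual distances are $\gg T^{2/3}$, the limits are independent.
\end{cor}

Consider finitely many points $(n_i,t_i)$ with times of order $T$. Along a subsequence they split into groups according to the values of $n_i-\mathbf ct_i$ on the scale $T^{2/3}$, so the corollary gives their limiting joint law. Within a group this law is given by the explicit formula of~\cite{Liu22}.

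In particular, consider any curve with $t(u)=t_0T+o(T)$, $t_0>0$, and $n(u)-\mathbf ct(u)=n_T+\beta uT^{2/3}+o(T^{2/3})$. By (F1) below, the limit along it is
\[
S\,\mathcal A_1\Big(\frac{\mu\beta u}{2\rho^2S^2}\Big),\qquad S=(2\vartheta t_0)^{1/3}.
\]
Theorem 2.2 of~\cite{BF08} is the space-like case with $\rho=1/2$, where $S=((R+8L)t_0)^{1/3}$.

\subsection{Limit processes}\label{SectLimit}
The directed landscape is a random continuous function on $\R^4_\uparrow$~\cite{DOV22}. The field (\ref{eqFP}) is the KPZ fixed point started from $f$~\cite{MQR21,NQR20b}. Besides the transition probability (\ref{eqBF}) below, we use the following known facts.

\medskip\noindent
(F1) \cite{DOV22,MQR21} The law of $\cL$ is invariant under translations and spatial reflection. The variable $\cL(0,0;\sy,\st)$ has the law of $\st^{1/3}\chi-\sy^2/\st$, where $\chi$ is GUE Tracy--Widom distributed; in particular $\Pb(\chi<-r)\leq Ce^{-r}$. For $(\sfs,\st)$ in a compact subset of $\{\sfs<\st\}$ there is a random $C<\infty$ with
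\begin{equation}\label{eqShape}
\Big|\cL(\sx,\sfs;\sy,\st)+\frac{(\sx-\sy)^2}{\st-\sfs}\Big|\leq C\log^2(2+|\sx|+|\sy|)
\end{equation}
for all $\sx,\sy$, see~\cite[Corollary 10.7]{DOV22}. For $f=0$, the process $\fh(\cdot,\st)$ has the law of $(2\st)^{1/3}\mathcal A_1((2\st)^{-2/3}\,\cdot\,)$.

\medskip\noindent
(F2) \cite[Section 3]{MQR21}, \cite[Theorem 2.10]{ACH24b} For TASEP with rate one, let $\zeta_t(z)=-2\max\{k:x_k(t)\geq z\}-z$. Suppose that $\zeta_0(z)=\max_{i\leq d}(\beta_i-|z-z_i|)$, where $z_i/(2T^{2/3})\to-\sx_i$ and $\e\beta_i\to c_i$. Then, for each $\st>0$, the process $\sy\mapsto\e(\zeta_{2T\st}(\lfloor-2\sy T^{2/3}\rfloor)+T\st)$ converges in law, locally uniformly, to $\max_i\{c_i+\cL(\sx_i,0;\sy,\st)\}$.

\medskip\noindent
(F3) \cite[Theorem 1.2]{DZ24} Let NW be the set of functions that are rational on a finite nonempty subset of $\Q$ and equal to $-\infty$ elsewhere. Let $\mathcal K_{\sfs,\st}$, for rational $\sfs\leq\st$, be random maps from NW to upper semicontinuous functions. Assume that
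\begin{itemize}
\item[(a)] $\mathcal K_{\sfs,\st}f$ has the law of the KPZ fixed point from $f$ at time $\st-\sfs$;
\item[(b)] the maps belonging to disjoint intervals $[\sfs,\st]$ are independent;
\item[(c)] $g\leq\mathcal K_{\sfs,\mathsf r}f$ implies $\mathcal K_{\mathsf r,\st}g\leq\mathcal K_{\sfs,\st}f$, for $f,g\in\mathrm{NW}$ and $\sfs\leq\mathsf r<\st$;
\item[(d)] $\mathcal K_{\sfs,\st}(f+c)=\mathcal K_{\sfs,\st}f+c$ for $c\in\Q$.
\end{itemize}
Then there is a directed landscape with $\mathcal K_{\sfs,\st}f(\sy)=\sup_\sx\{f(\sx)+\cL(\sx,\sfs;\sy,\st)\}$ for all rational $\sfs<\st$ and all $f\in\mathrm{NW}$, almost surely.

\section{Finite time formulas}\label{SectFinite}
Replacing $(v_k,a,b,\mu)$ by $(v_k/\mu,\mu a,b/\mu,1)$ changes neither the rates nor (\ref{eqCoord}). From now on $\mu=1$, so that $v_k=1/\alpha_k>1$. Given $p=(m,s)\leq q=(n,t)$, the symbol $\Delta$ denotes increments from $p$ to $q$. Put
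\begin{equation}
\Pi_{k,l}(w)=\prod_{i=k}^l\frac{1-\alpha_iw}{1-\alpha_i},\qquad E(w)=e^{\Delta a(w-1)+\Delta b(1/w-1)},\qquad W_{p,q}=E\,\Pi_{m+1,n}.
\end{equation}
A geometric variable with parameter $\alpha$ equals $j\geq0$ with probability $(1-\alpha)\alpha^j$.

\subsection{A Fredholm determinant}
Let $\Gamma_0$ be an anticlockwise circle around $0$ of radius less than one. Let $\Gamma_v$ be an anticlockwise loop around the speeds involved, not enclosing $0$. For $j\in\Z$ define
\begin{equation}
I_{p,q}(j)=\frac1{2\pi\I}\oint_{\Gamma_0}\dx w\,w^{j-2}W_{p,q}(w),\qquad
J_{p,q}(j)=\frac{-1}{2\pi\I}\oint_{\Gamma_v}\dx w\,\frac{w^{-j}}{W_{p,q}(w)}.
\end{equation}

Fix times $s<t$, labels $1=m_1<\dots<m_d\leq n_1<\dots<n_{d'}=N$, and integers $f_1,\dots,f_d$ and $g_1,\dots,g_{d'}$. The kernels below are indexed by
\[
\mathcal A=\{(i,y):i\leq d,\ y\in\Z,\ y<f_i\},\qquad \mathcal A'=\{(j,y'):j\leq d',\ y'\in\Z,\ y'>g_j\}.
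\]
By a \emph{walk} we mean a sequence $(S_0,\dots,S_N)$ whose steps $\xi_k=S_k-S_{k-1}$ are independent and geometric with parameters $\alpha_k$. Thus $\E\,w^{\xi_k+\dots+\xi_l}=1/\Pi_{k,l}(w)$. For $A=(i,y)\in\mathcal A$ and $A'=(j,y')\in\mathcal A'$, take independent walks $S,S'$, shifted so that $S_{m_i-1}=y$ and $S'_{n_j}=y'$. Consider the events
\[
\mathcal E_A=\{S_{m_{i'}-1}\geq f_{i'}\text{ for all }i'<i\},\qquad
\mathcal E_{A'}=\{S'_{n_{j'}}\leq g_{j'}\text{ for all }j'>j\},
\]
and set
\begin{equation}\label{eqKernels}
\begin{aligned}
K(A,A')&=\E\big[I_{(0,s),(N,t)}(S'_N-S_0);\ \mathcal E_A\cap\mathcal E_{A'}\big],\\
K'(A',A)&=J_{(m_i-1,s),(n_j,t)}(y'-y).
\end{aligned}
\end{equation}
Both kernels decay geometrically in $y'-y$, so they are Hilbert--Schmidt.

\begin{prop}\label{PropFred}
We have
\begin{equation}\label{eqFred}
\Pb\big(f_i+G((m_i,s);(n_j,t))\leq g_j\text{ for all }i,j\big)=\det(1-KK')_{\ell^2(\mathcal A)}.
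\end{equation}
\end{prop}

\begin{proofOF}{Proposition~\ref{PropFred}}
For $1\leq k\leq N$ let $\bar f_k=\max\{f_i:m_i\leq k\}$ and $\bar g_k=\min\{g_j:n_j\geq k\}$. Start the particles $1,\dots,N$ from heights $\bar f$ at time $s$. Since $G$ is nonincreasing in its first label, (\ref{eqVar}) shows that the left side of (\ref{eqFred}) is $P=\Pb(h_k(t)\leq\bar g_k\text{ for all }k)$.

\emph{Step 1: a finite determinant.} Written in heights and in the variable $w=1/z$, Proposition 2.1 of~\cite{BF08} states that, for $y_1\leq\dots\leq y_N$,
\begin{equation}\label{eqBF}
\begin{aligned}
\Pb(h(t)=y)&=\prod_{k=1}^N\frac{v_k^{\bar f_k}}{E(v_k)}\ \det[C_{k,l}(y_l)]_{1\leq k,l\leq N},\\
C_{k,l}(y)&=\frac{v_l^{-y}}{2\pi\I}\oint\dx w\,w^{y-1-\bar f_k}E(w)\frac{\prod_{i=1}^l(w-v_i)}{\prod_{i=1}^k(w-v_i)},
\end{aligned}
\end{equation}
where the contour is a large circle. It is stated there for smooth rates, and extends to ours by approximation in $L^1$.

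Let $D_{k,l}(y)$ be the same integral with the factor $w-v_l$ in the numerator replaced by $w$. Then $C_{k,l}(y)=D_{k,l}(y)-D_{k,l}(y-1)$. The column $D_{\cdot,l}(y-1)$ is a multiple of the column $C_{\cdot,l-1}(y)$, and $D_{k,1}(y)\to0$ as $y\to-\infty$. Sum (\ref{eqBF}) over $y_l\in[y_{l-1},\bar g_l]$ for $l=N,\dots,2$, and then over $y_1\leq\bar g_1$. Each sum replaces column $l$ by $D_{\cdot,l}(\bar g_l)$.

Now split the large circle into $\Gamma_0$ and $\Gamma_v$. The matrix coming from $\Gamma_v$ is triangular, as there is no pole for $l>k$. Its diagonal entries are $v_k^{-\bar f_k}E(v_k)$, so its determinant is the inverse of the prefactor in (\ref{eqBF}). Put
\[
\Pi=\Pi_{1,N},\qquad\varphi_k=w^{-\bar f_k}\Pi_{k+1,N},\qquad\varphi'_l=w^{\bar g_l}\Pi_{1,l-1},
\]
where primes do not denote derivatives. After multiplying rows and columns by constants, we get
\begin{equation}\label{eqRatio}
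P=\frac{\det(M^v+M^0)}{\det M^v},\qquad M^*_{k,l}=\frac1{2\pi\I}\oint_{\Gamma_*}\dx w\,\frac{\varphi_k\varphi'_lE}{\Pi},\quad *\in\{0,v\}.
\end{equation}

The form $\langle F,F'\rangle=\frac1{2\pi\I}\oint_{\Gamma_v}\dx w\,FF'E/\Pi$, on functions analytic away from $0$, depends only on their classes modulo $\Pi$. These classes form a space of dimension $N$. Since $M^v$ is invertible, both $(\varphi_k)$ and $(\varphi'_l)$ are bases of this space. Checking on these bases, we find
\begin{equation}\label{eqComplete}
\sum_{k,l}\langle F,\varphi'_l\rangle\,[(M^v)^{-1}]_{l,k}\,\langle\varphi_k,F'\rangle=\langle F,F'\rangle.
\end{equation}

\emph{Step 2: hitting decomposition.} For $A=(i,y)$ and $A'=(j,y')$ define
\[
Q(A,k)=-\langle\varphi_k,w^y\Pi_{1,m_i-1}/E\rangle,\qquad Q'(A',l)=-\langle w^{-y'}\Pi_{n_j+1,N}/E,\varphi'_l\rangle.
\]
If $m_i>k$, the first integrand has no pole inside $\Gamma_v$, so $Q(A,k)=0$. If $m_i\leq k$, it equals $w^{y-\bar f_k}/\Pi_{m_i,k}$. This is $\Or(w^{-2})$ at infinity, because $y<\bar f_k$, so $Q(A,k)$ is its residue at $0$. The same reasoning applies to $Q'$, and gives
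\begin{align*}
Q(A,k)&=\mathbf 1_{m_i\leq k}\,\Pb(y+\xi_{m_i}+\dots+\xi_k=\bar f_k-1),\\
Q'(A',l)&=\mathbf 1_{n_j\geq l}\,\Pb(y'-\xi_l-\dots-\xi_{n_j}=\bar g_l+1).
\end{align*}
In particular, $Q(\cdot,k)$ and $Q'(\cdot,l)$ are summable.

Take a walk shifted so that $S_k=\bar f_k-1$. For $w\in\Gamma_0$ we have $\E\,w^{-S_0-1}=\varphi_k/\Pi$. As the walk is nondecreasing, there is a first index $i$ with $S_{m_i-1}<f_i$, and it satisfies $m_i\leq k$. Decompose according to $A=(i,S_{m_i-1})$. The steps up to $m_i-1$ are independent of the later ones, so we get the first of the identities
\[
\frac{\varphi_k}{\Pi}=\sum_{A\in\mathcal A}Q(A,k)\,\E[w^{-S_0-1};\mathcal E_A],\qquad
\frac{\varphi'_l}{\Pi}=\sum_{A'\in\mathcal A'}Q'(A',l)\,\E[w^{S'_N-1};\mathcal E_{A'}].
\]
On the right sides the walks are shifted as in (\ref{eqKernels}). For the second identity, shift a walk so that $S'_{l-1}=\bar g_l+1$ and use the last index $j$ with $S'_{n_j}>g_j$. Both series converge uniformly on $\Gamma_0$.

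Inserting them in (\ref{eqRatio}) gives $M^0=Q^{\top}KQ'$. On the other hand, (\ref{eqComplete}) gives $Q'(M^v)^{-1}Q^\top=-K'$. Therefore $P=\det(1+(M^v)^{-1}Q^\top KQ')=\det(1-KK')$.
\end{proofOF}

\subsection{Stationary systems}
Let $0<w,u<\inf_kv_k$. Denote by $h^{w,u}$ the system with labels $k\geq0$ and times $t\geq0$ defined as follows. The initial gaps $h_k(0)-h_{k-1}(0)$ are independent and geometric with parameters $\alpha_kw$, and $h_0(0)=0$. Particle $0$ has speed $u$ and new clocks, while the other particles keep theirs. By (\ref{eqVar}), for $q=(n,t)$ with $n\geq1$,
\begin{equation}\label{eqExit}
\begin{aligned}
h^{w,u}(q)&=\max\{h_+^w(q),h_-^u(q)\},\\
h^w_+(q)&=\max_{1\leq m\leq n}\{h_m(0)+G((m,0);q)\},\\
h^u_-(q)&=\max_{0\leq s\leq t}\{h_0(s)+G((1,s);q)\}.
\end{aligned}
\end{equation}
We call $h^{w,w}$ the \emph{stationary system} with parameter $w$ and corner $(0,0)$.

\begin{lem}\label{LemBurke}
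Let $h=h^{w,w}$, $N\geq0$ and $t\geq0$. The right-continuous version of
\[
\tilde h_k(s)=h_N(t)-h_{N-k}(t-s),\qquad0\leq k\leq N,\quad 0\leq s\leq t,
\]
is a stationary system with parameter $w$, speeds $v_{N+1-k}$ for $k\geq1$, and rates $\dot a(t-s)$, $\dot b(t-s)$. Consequently, for any $p\geq(0,0)$, the field $(h(q)-h(p))_{q\geq p}$ has the law of a stationary system with parameter $w$ and corner $p$.
\end{lem}

\begin{proofOF}{Lemma~\ref{LemBurke}}
In this proof put $v_0=v_{N+1}=w$. On configurations $h_0\leq\dots\leq h_N$, the law of the gaps times the counting measure for $h_0$ is proportional to
\[
\nu(h)=\prod_{k=0}^N(v_{k+1}/v_k)^{h_k}.
\]
Consider the move $h\to h'$ that lowers $h_k$, which has rate $v_k\dot a$. Its reversal has rate $v_k\dot a\,\nu(h)/\nu(h')=v_{k+1}\dot a$. The move that raises $h_k=\dots=h_l$ has rate $\dot b/v_k$, and its reversal has rate $\dot b/v_{l+1}$. In the variables $-h_{N-k}$, these are exactly the moves and rates of the announced system.

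The total rates also agree. In both systems they are
\[
\dot a\Big(w+\sum_{k=1}^Nv_k\mathbf 1_{h_k>h_{k-1}}\Big)+\dot b\sum_{k=0}^N\frac1{v_k}.
\]
So at every time the two bounded generators are adjoint with respect to $\nu$. Hence $\nu$ is invariant and each system is the time reversal of the other. For the last claim, let $p=(m,s)$. The restriction of $\tilde h$ to labels $\leq N-m$ and times $\leq t-s$ is again a stationary system, and we reverse it once more.
\end{proofOF}

\begin{lem}\label{LemMGF}
For $q\geq(0,0)$ and $W=W_{(0,0),q}$ we have $\E\big[(u/w)^{h^{w,u}(q)}\big]=W(w)/W(u)$.
\end{lem}

\begin{proofOF}{Lemma~\ref{LemMGF}}
Let $q=(n,t)$. The weight $(u/w)^{h_n(0)}$ changes the parameters of the first $n$ gaps to $\alpha_ku$, and produces the factor $\Pi_{1,n}(w)/\Pi_{1,n}(u)$. The resulting system is stationary. By Lemma~\ref{LemBurke}, $h_n(t)-h_n(0)$ is then a difference of independent Poisson variables with means $b(t)/u$ and $ua(t)$. This gives the factor $E(w)/E(u)$.
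\end{proofOF}

\section{Asymptotic analysis}\label{SectAsympt}
\subsection{The coordinates}
Let $\delta=\inf_k(1-\alpha_k)$, so that $\kappa=\e/\delta\geq\e$.

\begin{lem}\label{LemGeom}
Assume (L), and let $T$ be so large that $\kappa\leq1$.
\begin{itemize}
\item[(i)] Changing the label by one changes each of $\sx$, $\st$ and $\e H$ by at most $\kappa$.
\item[(ii)] If $p=(m,s)$, $q=(n,t)$ and $(n-m)(t-s)\leq0$, then $|\Delta\st|\leq2\kappa|\Delta\sx|$. Hence $\Delta\st>2\kappa|\Delta\sx|$ implies $p<q$.
\item[(iii)] Every point of $\R^2$ lies within $2\kappa$ of $\psi(\Z\times\R)$.
\item[(iv)] There are points $p_T(\sx,\st)$ with $\psi(p_T(\sx,\st))\to(\sx,\st)$, whose time coordinate does not depend on $\sx$.
\end{itemize}
\end{lem}

\begin{proofOF}{Lemma~\ref{LemGeom}}
Part (i) is clear from (\ref{eqCoord}). For $m\leq n$ and $s\geq t$ we have
\begin{equation}\label{eqSpacelike}
\Delta X=\sum_{k=m+1}^n\frac{\alpha_k}{(1-\alpha_k)^2}+|\Delta a|+|\Delta b|,\qquad \Delta\tau=\sum_{k=m+1}^n\tau_k-|\Delta b|.
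\end{equation}
So $|\Delta\tau|\leq\Delta X/\delta$. Since $\tau$ is nondecreasing in both variables, (ii) follows.

For (iii), fix $\sx$ and choose times $t_n$ with $\sx(n,t_n)=\sx$. From $t_{n-1}$ to $t_n$ the function $a+b$ grows by $\alpha_n/(1-\alpha_n)^2$. Hence $\tau(n,t_n)-\tau(n-1,t_{n-1})$ lies between $\alpha_n^2$ and $2\delta^{-3}$. So $\st(n,t_n)$ runs from $-\infty$ to $\infty$ in steps of at most $2\kappa^3$. For (iv), apply (iii) at $(0,\st)$ and then vary the label at fixed time, using (i) and (ii).
\end{proofOF}

\begin{lem}\label{LemReduction}
Assume (D). There are labels $m_-<0<m_+$, depending on $T$, with $\e\max_{m_-<k\leq m_+}(1-\alpha_k)^{-1}\to0$ and the following property. For each compact $\Lambda\subset\R^2$ and large $T$, all points of $\psi^{-1}(\Lambda)$ have labels in $(m_-,m_+)$.
\end{lem}

\begin{proofOF}{Lemma~\ref{LemReduction}}
For any two points with labels $m\leq n$,
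\begin{equation}\label{eqOrder}
\Delta\st\geq\e^3\sum_{k=m+1}^n\tau_k-2\e|\Delta\sx|.
\end{equation}
This is obvious if the times increase, and follows from (\ref{eqSpacelike}) otherwise. By (D), if $\eta=\eta_T\to0$ slowly enough, there are points $p_j$, $|j|\leq\eta^{-2}$, with $|\psi(p_j)-(0,j\eta)|\leq\eta/4$. Once $\e<1/2$, (\ref{eqOrder}) shows that their labels increase strictly. Let $m_\pm$ be the extreme labels. Applied to consecutive $p_j$, (\ref{eqOrder}) gives $\e^3\tau_k\leq2\eta$ for $m_-<k\leq m_+$. Since $(1-\alpha_k)^{-3}\leq\max(8,4\tau_k)$, the bound on the speeds follows. The statement about $\Lambda$ follows from (\ref{eqOrder}) applied to the extreme $p_j$. It includes $m_-<0<m_+$.
\end{proofOF}

Setting $\alpha_k=1/2$ for $k\notin(m_-,m_+]$ gives a system that satisfies (L). This does not change $\psi$ or $\hG$ at the points occurring in (\ref{eqMain}). So it suffices to prove Theorem~\ref{ThmDL} under (L), and \emph{we assume (L) from now on}. This condition is preserved by shifts of label and time, also depending on $T$, by their joint reflection, and by multiplying $T$ by a constant.

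\subsection{Steep descent contours}
For $p=(m,s)\leq q=(n,t)$ and $w=e^z$, define the action
\[
\Phi_{p,q}(z)=\log W_{p,q}(e^z)+z\,\Delta H,\qquad\Phi_{p,q}(0)=0.
\]
We also use two functions that do not depend on the model,
\[
U(z)=\Re(e^z-1-z),\qquad V(z)=\Re(2z-2\sinh z).
\]

\begin{lem}\label{LemAction}
(a) For $|Z|\leq1/(4\kappa)$ we have, with absolute implied constants,
\begin{equation}\label{eqExpansion}
\frac{\dx}{\dx Z}\Phi_{p,q}(\e Z)=-\Delta\st\,Z^2\big(1+\Or(\kappa|Z|)\big)-2\Delta\sx\,Z\big(1+\Or(\kappa|Z|)\big).
\end{equation}
(b) Along any curve on which $\dx U\geq0$ and $\dx V\geq0$, and which avoids the zeros of $W_{p,q}(e^z)$,
\begin{equation}\label{eqDescent}
\dx\,\Re\Phi_{p,q}\geq\tfrac12\Delta\tau\,\min(\dx V,\delta\,\dx U)-|\Delta X|\,\dx U.
\end{equation}
\end{lem}

\begin{proofOF}{Lemma~\ref{LemAction}}
All sums run over $m<k\leq n$. By the definition of $H$,
\[
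\frac{\dx\Phi_{p,q}}{\dx z}=(w-1)\Big[\Delta a+\frac{\Delta b}{w}-\sum_k\frac{\alpha_k}{(1-\alpha_k)(1-\alpha_kw)}\Big].
\]
Substituting $\Delta a=\sum_k\alpha_k(1-\alpha_k)^{-2}-\Delta b-\Delta X$, we get
\begin{equation}\label{eqPhiPrime}
\frac{\dx\Phi_{p,q}}{\dx z}=-\Delta X(w-1)-\frac{(w-1)^2}{w}\Big[\Delta b+\sum_k\tau_k\frac{(1-\alpha_k)w}{1-\alpha_kw}\Big].
\end{equation}
For $|z|\leq\delta/4$ each fraction in the bracket is $1+\Or(|z|/\delta)$. This gives (a).

For (b), note that $\dx U=\Re[(w-1)\dx z]$ and $\dx V=\Re[-(w-1)^2w^{-1}\dx z]$. Moreover,
\[
\frac{w}{1-\alpha w}=\frac{1}{|1-\alpha w|^2}\Big((1-\alpha)|w|^2+|1-w|^2\frac{w}{1-w}\Big).
\]
Thus (\ref{eqPhiPrime}) gives
\[
\dx\,\Re\Phi_{p,q}=-\Delta X\,\dx U+\Delta b\,\dx V+\sum_k\tau_k\frac{(1-\alpha_k)^2|w|^2\,\dx V+|1-w|^2(1-\alpha_k)\,\dx U}{|1-\alpha_kw|^2}.
\]
Since $1-\alpha w=(1-\alpha)w+(1-w)$, the denominator is at most $2(1-\alpha_k)^2|w|^2+2|1-w|^2$. So each fraction is at least $\frac12\min(\dx V,\delta\,\dx U)$.
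\end{proofOF}

\begin{prop}[Limits and bounds for the integrals]\label{PropIJ}
Suppose that $\psi(q)-\psi(p)\to(\sx,\st)$ with $\st>0$, and fix $\lambda>2|\sx|/\st$. Write $\hat\jmath=\e(j-1-\Delta H)$. There are continuous functions $\mathcal I,\mathcal J$, depending only on $(\sx,\st)$, such that
\[
\e^{-1}I_{p,q}(j)\to\mathcal I(y),\qquad\e^{-1}J_{p,q}(j)\to\mathcal J(y)\qquad\text{whenever }\hat\jmath\to y\in\R.
\]
For each $\ell>0$ there is a constant $C$ such that, for large $T$,
\[
|I_{p,q}(j)|\leq C\e\,e^{-\lambda\hat\jmath}\quad\text{for all }j,\qquad|J_{p,q}(j)|\leq C\e\,e^{-\lambda\hat\jmath}\quad\text{for }\hat\jmath\geq-\ell.
\]
\end{prop}

\begin{proofOF}{Proposition~\ref{PropIJ}}
For large $T$ we have $p<q$. Write $\Phi=\Phi_{p,q}$. By (\ref{eqExpansion}), $\Phi(\e Z)\to-\st Z^3/3-\sx Z^2$ locally uniformly.

\emph{The integral $I$.} Choose $\Gamma_0$ of radius $e^{-\lambda\e}$. Then
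\[
\e^{-1}I_{p,q}(j)=\frac1{2\pi\I}\int_{-\lambda-\I\pi/\e}^{-\lambda+\I\pi/\e}\dx Z\,e^{\Phi(\e Z)+\hat\jmath Z}.
\]
On $z=-\lambda\e+\I\theta$, $0\leq\theta\leq\pi$, we have $\partial_\theta U=-e^{-\lambda\e}\sin\theta$ and $\partial_\theta V=-2\sinh(\lambda\e)\sin\theta$. Also $\delta\geq2\lambda\e$ for large $T$. Applying (\ref{eqDescent}) in the direction of decreasing $\theta$, we find
\[
\partial_\theta\Re\Phi\leq-\e^{-2}(\lambda\Delta\st-2|\Delta\sx|)\,e^{-\lambda\e}\sin\theta.
\]
Hence $\Re\Phi(\e Z)\leq C-c\,(\Im Z)^2$ on the contour, for some $c>0$. This gives the bound, and the limit follows by dominated convergence.

\emph{The integral $J$.} Fix a small absolute constant $\eta\in(0,1/3)$. Define a curve $z=r+\I\theta(r)$, $r\geq0$, by requiring $U=\eta r^2/(1+r)$ on it, that is,
\[
\cos\theta(r)=e^{-r}\Big(1+r+\frac{\eta r^2}{1+r}\Big),\qquad0\leq\theta(r)<\pi/2.
\]
The right side lies in $(0,1)$ for $r>0$, and it equals $1-(\frac12-\eta)r^2+\Or(r^3)$ near $0$. It tends to $0$ at infinity together with its derivative. So $\theta'$ is bounded and continuous, with $\theta'(0)=\sqrt{1-2\eta}$. Along the curve $V=2r-(1-e^{-2r})(1+r+U)$, and therefore
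\[
\frac{\dx U}{\dx r}=\eta\big(1-(1+r)^{-2}\big),\qquad\frac{\dx V}{\dx r}=\big[1-(1+2r)e^{-2r}\big]-\frac{\dx}{\dx r}\big((1-e^{-2r})U\big).
\]
The first derivative lies between $\frac\eta2\min(r,1)$ and $2\eta\min(r,1)$. In the second, the bracket is at least $c\min(r,1)^2$ and the subtracted term is at most $C\eta\min(r,1)^2$. For small $\eta$ we thus have $\dx V\geq\min(r,1)\,\dx U$. Put $r=\e\varrho$. Then (\ref{eqDescent}) gives
\[
\frac{\dx}{\dx\varrho}\Re\Phi\geq\Big(\frac{\Delta\st}2\min(\varrho,\kappa^{-1})-2|\Delta\sx|\Big)\,\frac\eta2\min(\varrho,\kappa^{-1})
\]
whenever the first factor is positive. This exceeds $\ell+1$ if $\varrho$ is larger than a constant and $T$ is large.

Let $\mathcal C$ consist of the part $r\geq\lambda\e$ of the curve, its complex conjugate, and the vertical segment joining them, oriented upwards. Using (\ref{eqExpansion}) for bounded $Z$, we obtain $\Re\Phi(\e Z)\geq(\ell+1)\Re Z-C$ for $\e Z\in\mathcal C$. Since $\Re Z\geq\lambda$ there, for $\hat\jmath\geq-\ell$ we have
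\begin{equation}\label{eqJbound}
\big|e^{-\Phi(\e Z)-\hat\jmath Z}\big|\leq Ce^{-\lambda\hat\jmath}e^{-\Re Z}.
\end{equation}

The poles $z=\log v_k\geq\delta$ lie to the right of $\mathcal C$. At fixed $T$, close $\mathcal C$ by a vertical segment at $\Re z=r$ and let $r\to\infty$. On this segment $|e^{-\Delta a\,w}|$ is largest at the endpoints, and the moduli of the other factors are constant up to a factor $1+o(1)$. By (\ref{eqJbound}) the contribution of the segment tends to zero. Hence
\[
\e^{-1}J_{p,q}(j)=\frac1{2\pi\I}\int_{\e^{-1}\mathcal C}\dx Z\,e^{-\Phi(\e Z)-\hat\jmath Z}.
\]
The two unbounded branches of $\e^{-1}\mathcal C$ are graphs over $\Re Z\geq\lambda$ with bounded slopes. They converge, with their slopes, to two fixed rays. The bound and the limit now follow from (\ref{eqJbound}).
\end{proofOF}

\subsection{Finite dimensional distributions}
\begin{prop}[Finitely many narrow wedges]\label{PropNW}
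Let $p_1,\dots,p_d$ be points with a common time, and likewise $q_1,\dots,q_{d'}$. Suppose that $\psi(p_i)-\psi(p_1)\to(\sx_i,0)$ and $\psi(q_j)-\psi(p_1)\to(\sy_j,\st)$, where $\st>0$ and the sequences $\sx_i$, $\sy_j$ increase strictly. Then, for all real $c_1,\dots,c_d$,
\[
\Big(\max_i\{c_i+\hG(p_i;q_j)\}\Big)_{j\leq d'}\to\Big(\max_i\{c_i+\cL(\sx_i,0;\sy_j,\st)\}\Big)_{j\leq d'}\quad\text{in law.}
\]
\end{prop}

\begin{proofOF}{Proposition~\ref{PropNW}}
Write $p_i=(m_i,s)$ and $q_j=(n_j,t)$, and relabel so that $m_1=1$. By Lemma~\ref{LemGeom}, Proposition~\ref{PropFred} applies for large $T$. Fix real numbers $c'_j$, and take $f_i=\lfloor H(p_i)+c_i/\e\rfloor$ and $g_j=\lfloor H(q_j)+c'_j/\e\rfloor$. We show that (\ref{eqFred}) has a limit that depends only on $\sx_i,c_i,\sy_j,c'_j$ and $\st$.

For $r,r'\geq0$ substitute $A=(i,f_i-1-\lfloor r/\e\rfloor)$ and $A'=(j,g_j+1+\lfloor r'/\e\rfloor)$. Then $\e^{-1}K$ and $\e^{-1}K'$ become kernels between $L^2(\{1,\dots,d\}\times\R_+)$ and $L^2(\{1,\dots,d'\}\times\R_+)$, and the determinant is unchanged. Take $\lambda$ large. By Proposition~\ref{PropIJ}, $\e^{-1}K'$ converges pointwise and is bounded by $Ce^{-\lambda(r+r')}$.

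The kernel $K$ involves only the independent increments $S_{m_{i+1}-1}-S_{m_i-1}$ and $S'_{n_{j+1}}-S'_{n_j}$. Each belongs to two points $p\leq p'$ with equal times. Once centered and multiplied by $\e$, it has moment generating function $e^{-\Phi_{p,p'}(\e Z)}$. By (\ref{eqExpansion}), this tends to $e^{(\sx_{i+1}-\sx_i)Z^2}$ or $e^{(\sy_{j+1}-\sy_j)Z^2}$ for every real $Z$. So the increments converge to nondegenerate Gaussian variables, with bounded exponential moments of every order. In the limit, the boundaries of the events in (\ref{eqKernels}) have probability zero. With Proposition~\ref{PropIJ}, it follows that $\e^{-1}K$ also converges pointwise and is bounded by $Ce^{-\lambda(r+r')}$.

Both kernels therefore converge in Hilbert--Schmidt norm, and the determinant converges. The limit does not depend on the speeds and rates, so we may evaluate it for TASEP with rate one and $\alpha_k=1/2$, taking $s=0$ and $t=2T\st$. In that case
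\[
H(n,t)=n-t/2,\qquad X(n,t)=2n-t/2,\qquad\tau(n,t)=2n.
\]
The initial heights $\bar f$, extended by a constant for $k>N$, give the function $\zeta_0$ of (F2) with $z_i=1-f_i-m_i$ and $\beta_i=1+f_i-m_i$. The event $h_{n_j}(t)\leq g_j$ is the event $\zeta_t(-g_j-n_j)\leq g_j-n_j$. Here $(g_j+n_j)/(2T^{2/3})\to\sy_j$ and $\e(g_j-n_j+T\st)\to c'_j$. So (F2) identifies the limit at every continuity point of the claimed distribution function.
\end{proofOF}

The case $d=d'=1$, applied along subsequences, has the following consequence. For each compact $\Lambda\subset\R\times(0,\infty)$ there is a constant $C_\Lambda$, independent of the speeds and rates, such that for large $T$
\begin{equation}\label{eqHalf}
\Pb\big(\hG(p;q)\geq-C_\Lambda\big)\geq\tfrac12\qquad\text{for all }p,q\text{ with }\psi(q)-\psi(p)\in\Lambda.
\end{equation}

\begin{prop}\label{PropFDD}
The array $\hG(p_T(\sx,\sfs);p_T(\sy,\st))$, indexed by $\Q^4\cap\R^4_\uparrow$, converges in law to the restriction of $\cL$.
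\end{prop}

\begin{proofOF}{Proposition~\ref{PropFDD}}
Each entry converges in law, so the array is tight. Let $\mathcal M$ be a subsequential limit. For $f\in\mathrm{NW}$ put $\mathcal K_{\sfs,\sfs}f=f$ and
\[
\mathcal K_{\sfs,\st}f(\sy)=\max_{\sx}\{f(\sx)+\mathcal M(\sx,\sfs;\sy,\st)\},\qquad\sfs<\st,\quad\sy\in\Q.
\]
By Proposition~\ref{PropNW}, this has the law of the KPZ fixed point restricted to $\Q$. So it extends continuously to $\R$ and satisfies (a) in (F3). By Lemma~\ref{LemGeom}, disjoint intervals $[\sfs,\st]$ use the clocks in disjoint time intervals when $T$ is large. This gives (b). Property (c) follows from (\ref{eqTriangle}), and (d) is clear. Applying the conclusion of (F3) to functions that are finite at one point, we get $\mathcal M=\cL$.
\end{proofOF}

\section{Uniform bounds and proofs of the theorems}\label{SectUniform}
\subsection{Exponential moments and a uniform lower bound}
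For real $\lambda$ with $|\lambda|+1\leq1/(4\kappa)$, let $h^\lambda$ be the stationary system with parameter $e^{\e\lambda}$. We write $h^\lambda_\pm$ for its two parts in (\ref{eqExit}). Put $\Theta_{p,q}(\lambda)=\Phi_{p,q}(\e\lambda)-\Phi_{p,q}(\e(\lambda+1))$. By (\ref{eqExpansion}),
\begin{equation}\label{eqTheta}
\Theta_{p,q}(\lambda)=\int_\lambda^{\lambda+1}\dx Z\,\Big[\Delta\st\,Z^2\big(1+\Or(\kappa|Z|)\big)+2\Delta\sx\,Z\big(1+\Or(\kappa|Z|)\big)\Big].
\end{equation}

\begin{lem}\label{LemExp}
Let $p^+=p+(1,0)\leq q$. Then
\begin{equation}\label{eqExpG}
\E\,e^{\hG(p^+;q)}\leq e^{\Theta_{p,q}(\lambda)+\kappa}.
\end{equation}
If also $p\geq(0,0)$, then
\begin{equation}\label{eqExph}
\E\,e^{\hh^\lambda(q)-\hh^\lambda(p)}\leq e^{\Theta_{p,q}(\lambda)}+e^{\Theta_{p,q}(\lambda-1)}.
\end{equation}
\end{lem}

\begin{proofOF}{Lemma~\ref{LemExp}}
By a shift and Lemma~\ref{LemBurke}, we may take $p=(0,0)$. Let $w=e^{\e\lambda}$. Lemma~\ref{LemMGF} says that $\E\,e^{\hh(q)}$ equals $e^{\Theta_{p,q}(\lambda)}$ for $h=h^{w,we^\e}$, and $e^{\Theta_{p,q}(\lambda-1)}$ for $h=h^{we^{-\e},w}$. By (\ref{eqExit}), the first system dominates $h^\lambda_+(q)\geq G(p^+;q)$, and the second dominates $h^\lambda_-(q)$.
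\end{proofOF}

\begin{prop}[Uniform lower bound]\label{PropLower}
Let $\mathcal B=[-\frac23,\frac23]\times[\frac73,\frac{11}3]$. There are absolute constants $c,C>0$ such that, for all points $o=o_T$ and all $r>0$,
\[
\limsup_{T\to\infty}\Pb\Big(\inf_{q:\ \psi(q)-\psi(o)\in\mathcal B}\hG(o;q)<-r\Big)\leq Ce^{-cr}.
\]
The same bound holds for the infimum of $\hG(q;o)$ over $\psi(o)-\psi(q)\in\mathcal B$.
\end{prop}

\begin{proofOF}{Proposition~\ref{PropLower}}
Shift so that $o=(1,0)$. We prove the bound on the larger set $D=\psi^{-1}((-1,1)\times(2,4))$. This set is open in the time variable. So extrema over $D$ can be taken along a countable dense subset, and they are the same for right- and left-continuous versions of the processes. The second claim then follows from the first by the reflection $(k,s)\mapsto(1-k,-s)$ and Lemma~\ref{LemGeom}(i).

Let $o_1=p_T(0,1)$ and $o_2=p_T(0,5)$. For large $T$ we have $o<o_1<q<o_2$ for all $q\in D$. Fix $\lambda\geq1$. Call an event \emph{likely} if the upper limit of the probability of its complement is at most $Ce^{-c\lambda^2}$, with absolute constants.

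\emph{Step 1: maximal inequalities.} Let $h$ be a stationary system, and let $C_0$ be the constant in (\ref{eqHalf}) for $\Lambda=[-2,2]\times[\frac12,4]$. We claim that, for large $T$ and all $y$,
\begin{align}
\Pb\Big(\sup_D\hh>y\Big)&\leq2\,\Pb\big(\hh(o_2)>y-C_0\big),\label{eqMax1}\\
\Pb\Big(\hh(o_2)-\inf_D\hh>y\Big)&\leq2\,\Pb\big(\hh(o_2)-\hh(o_1)>y-C_0\big).\label{eqMax2}
\end{align}
It is enough to prove (\ref{eqMax1}) for a finite subset of $D$, which we order by time. The event that $q$ is the first of its points with $\hh(q)>y$ is independent of $G(q;o_2)$, which uses only later rings. Since $\hh(o_2)\geq\hh(q)+\hG(q;o_2)$, summing over $q$ and using (\ref{eqHalf}) gives (\ref{eqMax1}).

For (\ref{eqMax2}), apply the same argument to the reversed system $\tilde h(o_2-q)=h(o_2)-h(q)$ of Lemma~\ref{LemBurke}, with $o_2-o_1$ as the final point. The coordinates of $o_2-q$ in the reflected model are $\psi(o_2)-\psi(q)$ and $H(o_2)-H(q)$.

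\emph{Step 2: the stationary systems on $D$.} We show that the following events are likely, for $\sigma=\pm\lambda$:
\begin{equation}\label{eqLikely}
\sup_D\hh^0\leq\frac{\lambda^2}4,\qquad\hh^\sigma(o_2)-\inf_D\hh^\sigma\leq\frac{17\lambda^2}4,\qquad\hh^\sigma(o_2)\geq\frac{19\lambda^2}4.
\end{equation}
The first follows from (\ref{eqMax1}) and (\ref{eqExph}). So does the second, with (\ref{eqMax2}) in place of (\ref{eqMax1}), because by (\ref{eqTheta}) the limits of $\Theta_{o_1,o_2}(\sigma)$ and $\Theta_{o_1,o_2}(\sigma-1)$ are at most $4(\lambda+1)^2$.

For the third, choose a boundary point $p$ with $\psi(p)\to(5\sigma,0)$. It has the form $(m,0)$ if $\sigma>0$, and $(0,s)$ if $\sigma<0$. In the first case $h^\sigma(p)$ is a sum of geometric variables, and in the second a difference of Poisson variables. With $\Phi=\Phi_{(0,0),p}$,
\[
\log\E\,e^{Z\hh^\sigma(p)}=\Phi(\e\sigma)-\Phi(\e(\sigma\pm Z))\to10\lambda^2Z+5\lambda Z^2,
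\]
where $\pm$ is the sign of $\sigma$. So $\hh^\sigma(p)$ is asymptotically Gaussian, with mean $10\lambda^2$ and variance $10\lambda$. Next, $\hh^\sigma(o_2)\geq\hh^\sigma(p)+\hG(p^+;o_2)-\kappa$. By Proposition~\ref{PropNW}, $\hG(p^+;o_2)$ converges in law to $5^{1/3}\chi-5\lambda^2$. With the tail bound in (F1), the third event is likely.

\emph{Step 3: where the optimal paths start.} Couple $h^{-\lambda}$, $h^0$ and $h^\lambda$ so that the initial heights increase with the parameter and the trajectory of particle $0$ decreases. The latter is possible because $h_0$ steps up at rate $\dot b/w$ and down at rate $w\dot a$. Then $h^\lambda_-\leq h^0_-\leq h^0$ and $h^{-\lambda}_+\leq h^0_+\leq h^0$. On the events (\ref{eqLikely}) we have $\hh^{\pm\lambda}\geq\lambda^2/2>\hh^0$ on $D$. Therefore
\[
h^\lambda(q)=h^\lambda_+(q),\qquad h^{-\lambda}(q)=h^{-\lambda}_-(q)\qquad\text{for all }q\in D.
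\]

\emph{Step 4: crossing.} Fix $q\in D$. By Step 3, $h^\lambda(q)$ is realized by a path $\omega_+$ from some $(m,0)$ to $q$. Likewise $h^{-\lambda}(q)$ is realized by a path $\omega_-$ from some $(1,s)$ to $q$. Their union connects the two sides adjacent to $o$ of the rectangle with opposite corners $o$ and $o_2$. So an optimal path from $o$ to $o_2$ meets $\omega_+$ or $\omega_-$, and it does so at a point $q'$ with integer label. Let $h$ be $h^\lambda$ or $h^{-\lambda}$ accordingly. Splitting both paths at $q'$, we get
\[
h(q)+G(o;o_2)\leq h(q')+G(q';q)+G(o;q')+G(q';o_2)\leq h(o_2)+G(o;q).
\]
The event $\hG(o;o_2)\geq-\lambda^2$ is also likely. Together with (\ref{eqLikely}), it implies $\hG(o;q)\geq-6\lambda^2$ for all $q\in D$. Take $6\lambda^2=r$, and enlarge $C$ to cover $r<6$.
\end{proofOF}

\subsection{Proofs of the limit theorems}
\begin{proofOF}{Theorem~\ref{ThmDL}}
By Skorokhod's theorem, we can realize the arrays of Proposition~\ref{PropFDD} so that they converge almost surely to the restriction of a directed landscape $\cL$. We then sample the clocks conditionally on the arrays.

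Let $\eta>0$ be small and rational. Cover the two projections of $\Lambda$ on $\R^2$ by $\Or(\eta^{-5})$ rectangles with rational centers, width $\eta^2$ and height $\eta^3$. To the rectangle with center $(\sx,\st)$ attach the points $o^\pm=p_T(\sx,\st\pm3\eta^3)$. Apply Proposition~\ref{PropLower} with $\eta^3T$ in place of $T$, and with $r=\eta^{-1/2}$. Outside an event whose probability has upper limit $\Or(\eta^{-5}e^{-c/\sqrt\eta})$, we obtain
\[
\hG(o^-;q)\geq-\sqrt\eta,\qquad\hG(q;o^+)\geq-\sqrt\eta
\]
for every rectangle and every $q$ with $\psi(q)$ in it.

Let $(\psi(p);\psi(q))\in\Lambda$, and let $o_1^\pm$ and $o_2^\pm$ be attached to the rectangles containing $\psi(p)$ and $\psi(q)$. By (\ref{eqTriangle}),
\[
\hG(o_1^+;o_2^-)-2\sqrt\eta\leq\hG(p;q)\leq\hG(o_1^-;o_2^+)+2\sqrt\eta.
\]
For small $\eta$, the two bounds involve finitely many entries of the array. These converge to values of $\cL$ at distance $\Or(\eta^2)$ from $(\psi(p);\psi(q))$. Let $T\to\infty$ and then $\eta\to0$, and use the continuity of $\cL$.
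\end{proofOF}

\begin{proofOF}{Theorem~\ref{ThmFP}}
By (\ref{eqVar}), $\hh(q)$ is the supremum of $f_T(\sx(p))+\hG(p;q)$ over the points $p$ at time $0$. Replacing $M_T$ by $\max(M_T,\kappa^{-1/2})$, we may assume that $M_T\to\infty$. We first show that, for every $r$,
\begin{equation}\label{eqFar}
\lim_{\ell\to\infty}\limsup_{T\to\infty}\Pb\Big(\sup_{\psi(q)\in\Lambda}\ \sup_{|\sx(p)|\geq\ell}\{f_T(\sx(p))+\hG(p;q)\}>-r\Big)=0.
\end{equation}
Choose $\st_1<\st_2<1/\gamma$, both larger than all times in $\Lambda$, and let $o'=p_T(0,\st_1)$. We have $\hG(p;q)\leq\hG(p;o')-\hG(q;o')$, and $\inf_{\psi(q)\in\Lambda}\hG(q;o')$ is tight by Theorem~\ref{ThmDL}. So it is enough to prove (\ref{eqFar}) for the single point $q=o'$.

For $j\in\Z$, let $P_j$ be the finite set of points at time $0$ with $\sx(p)\in[j,j+1)$. By Lemma~\ref{LemGeom}, there is a point $o_j$ such that $\psi(p)-\psi(o_j)$ lies within $4\kappa$ of $[-1,1]\times\{\st_2-\st_1\}$ for all $p\in P_j$. The variables $\hG(o_j;p)$ use only rings up to time $0$, and the variables $\hG(p;o')$ only later ones. Condition on the later rings and select a maximizer $p$. Then (\ref{eqTriangle}), (\ref{eqHalf}) and (\ref{eqExpG}) give, for large $T$ and all $j$ and $y$,
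\begin{equation}\label{eqBlock}
\Pb\Big(\max_{p\in P_j}\hG(p;o')>y\Big)\leq2\,\Pb\big(\hG(o_j;o')>y-C\big)\leq C'e^{\Theta_j(\lambda)-y}.
\end{equation}
Here $\Theta_j=\Theta_{o_j-(1,0),o'}$. We may assume that $o_j\leq o'$, since otherwise the probability vanishes.

By Lemma~\ref{LemGeom}, the increments entering $\Theta_j$ satisfy $|\Delta\sx+j|\leq2$ and $0\leq\Delta\st\leq\st_2+o(1)+\Or(\kappa|j|)$. Let $\ell_j=\min(|j|,M_T)$, and choose $\lambda=\operatorname{sgn}(j)\,\ell_j/\st_2$. Since $\kappa M_T\to0$, formula (\ref{eqTheta}) and assumption (\ref{eqGrowth}) give, uniformly in $|j|\geq\ell-1$,
\begin{align*}
\Theta_j(\lambda)&\leq\big(-1/\st_2+\Or(1/\ell)+o(1)\big)\,\ell_j|j|,\\
\max_{p\in P_j}f_T(\sx(p))&\leq C+\big(\gamma+\Or(1/\ell)\big)\,\ell_j|j|.
\end{align*}
Recall that $\gamma<1/\st_2$. For large $\ell$ and $T$, (\ref{eqBlock}) therefore bounds the contribution of $P_j$ by $Ce^{r-c|j|}$. Summing over $j$ proves (\ref{eqFar}).

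Now consider the points with $|\sx(p)|\leq\ell$. For these, $\st(p)\to0$ uniformly. By Theorem~\ref{ThmDL}, their contribution to $\hh(q)$ is, uniformly in $q$ and up to an error that tends to $0$ in probability, $\fh_{T,\ell}(\psi(q))$, where
\[
\fh_{T,\ell}(\sy,\st)=\max_{|\sx|\leq\ell}\{f_T(\sx)+\cL(\sx,0;\sy,\st)\}.
\]
Let $(\sy_T,\st_T)\to(\sy,\st)$ in $\Lambda$. Since $f_T\to f$ and $\cL$ is continuous, all limit points of $\fh_{T,\ell}(\sy_T,\st_T)$ lie between $\sup_{|\sx|<\ell}\{f(\sx)+\cL(\sx,0;\sy,\st)\}$ and $\fh(\sy,\st)$. We have $f(\sx)\leq C+\gamma\sx^2$. By (\ref{eqShape}), these two bounds coincide on all of $\Lambda$ with probability tending to one as $\ell\to\infty$. On that event $\fh$ is continuous on $\Lambda$, and $\fh_{T,\ell}\to\fh$ uniformly. Together with (\ref{eqFar}), this proves the theorem.
\end{proofOF}

\begin{proofOF}{Corollary~\ref{CorFlat}}
Here $\alpha_k=1-\rho$, so (L) holds, and (\ref{eqCoord}) reads
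\[
H=\frac{1-\rho}{\rho}\,n-\mathbf vt,\qquad X=\frac{1-\rho}{\rho^2}(n-\mathbf ct),\qquad\tau=\frac{1-\rho}{\rho}X+\vartheta t.
\]
Thus $h-H=-(x_n(t)+n/\rho-\mathbf vt)$. Shift the labels by $n_T$ and the positions by $\lfloor n_T/\rho\rfloor$. Then $f_T=\Or(\e)$ wherever it is finite, so $f_T\to0$. The first claim is now Theorem~\ref{ThmFP}.

For the second claim, fix a compact $\Lambda\subset\R\times(0,\infty)$. We show that the values $h(q)$, $\psi(q)\in\Lambda$, are realized by paths inside the strip $|\sx|\leq\ell'$, with probability tending to one as $T\to\infty$ and then $\ell'\to\infty$. By (\ref{eqFar}), it suffices to consider starting points $p$ with $|\sx(p)|\leq\ell$, for a fixed $\ell$. Let $o=p_T(0,-1)$, and let $o'$ be as in the previous proof. Along a path, $\st$ is nondecreasing and the jumps of $\sx$ are at most $\kappa$. So a path from $p$ to $q$ that leaves the strip contains a point $q'$ with $|\sx(q')|=\ell'+o(1)$ and $\st(p)\leq\st(q')\leq\st(q)$. By (\ref{eqTriangle}), its centered and rescaled weight is at most
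\[
\hG(o;q')+\hG(q';o')-\hG(o;p)-\hG(q;o').
\]
By Theorem~\ref{ThmDL} and (\ref{eqShape}), the supremum of this expression tends to $-\infty$ in probability in the double limit. Since $\inf_{\psi(q)\in\Lambda}\hh(q)$ is tight, such paths are not optimal.

The maximum over the paths in a strip depends only on the rings in that strip. For fixed $\ell'$ and large $T$, the strips of the different sequences $n_T$ are disjoint. Hence the limits are independent.
\end{proofOF}

\end{document}
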